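\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sM}{\operatorname{stableMorse}}
\newcommand{\Reeb}{\operatorname{Reeb}}

\begin{document}

\title[The least number of Reeb chords]{The least number of Reeb chords on a Legendrian with a prescribed filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a compact spin manifold of dimension $n+1\ge10$ with connected boundary and trivial complexified tangent bundle. We show that $L$ is an exact Lagrangian filling of a Legendrian submanifold of $\R^{2n+1}$ whose number of Reeb chords is at most the stable Morse number of $L$ plus an explicit constant, which depends only on the homomorphism $\pi_1(\partial L)\to\pi_1(L)$. The constant vanishes when this homomorphism is an isomorphism, and the lower bound of Dimitroglou Rizell and Golovko is then attained. The Morse number of the filling is not a lower bound: there are fillable Legendrian homology spheres with five Reeb chords whose fillings have arbitrarily large Morse number.
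\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Arnold's conjectures \cite{Arn} predict that intersection problems in symplectic and contact topology have at least as many solutions as a function has critical points. For the Reeb chords on a Legendrian submanifold $\Lambda\subset\R^{2n+1}$ with an exact Lagrangian filling $L$, the relevant functions live on $L$. Seidel's isomorphism bounds the number of chords from below by the total Betti number of $L$. Dimitroglou Rizell and Golovko \cite{DRG} refined this isomorphism to a simple homotopy equivalence. They deduced that a chord-generic $\Lambda$ satisfies
\begin{equation}\label{eq:DRG}
|\mathcal Q(\Lambda)|\ge\sM(L)
\end{equation}
whenever $L$ is spin and has vanishing Maslov class. Here $\mathcal Q(\Lambda)$ is the set of Reeb chords.

By Damian \cite{Dam}, the stable Morse number can be smaller than the Morse number. So it is natural to ask, in the spirit of Arnold, whether \eqref{eq:DRG} holds with the Morse number on the right, and more generally how many chords the topology of a filling really forces. We answer the first question in the negative, and the second up to a constant that depends only on fundamental groups.

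\subsection{Results}
Throughout, $L$ is a compact connected $(n+1)$-manifold with non-empty connected boundary. We identify a filling with its compact part.

Let $\Reeb(L)$ be the minimum of $|\mathcal Q(\Lambda)|$ over all chord-generic Legendrians $\Lambda\subset\R^{2n+1}$ that have an exact Lagrangian filling diffeomorphic to $L$ with vanishing Maslov class. Such a filling can exist only if $TL\otimes\C$ is trivial.

We say that $\pi_1(L)$ has a \emph{relative presentation with $r$ generators and $w$ relations} if $\pi_1(\partial L)\to\pi_1(L)$ extends to an epimorphism $\pi_1(\partial L)*F_r\to\pi_1(L)$ whose kernel is normally generated by $w$ elements. Here $F_r$ is the free group of rank $r$. Every $L$ has such a presentation.

\begin{thm}\label{thm:main}
Let $n\ge9$, let $L$ be spin, and let $TL\otimes\C$ be trivial. If $\pi_1(L)$ has a relative presentation with $r$ generators and $w$ relations, then
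\[\sM(L)\le\Reeb(L)\le\sM(L)+10r+2w.\]
In particular, $\Reeb(L)=\sM(L)$ when $\pi_1(\partial L)\to\pi_1(L)$ is an isomorphism.
\end{thm}

The first inequality is \eqref{eq:DRG}; the second is new. In the case of equality, the Legendrian that we construct has the least number of chords in its Legendrian isotopy class, since fillings persist under Legendrian isotopy. This case includes every $L=N\times D^j$ with $j\ge3$ that meets the hypotheses. Hence, for these fillings, no invariant can improve on \eqref{eq:DRG}.

The main step is a converse to the simple homotopy equivalence of \cite{DRG}, at the level of ranks. We write $C(L)$ for the based cellular chain complex of the universal cover of $L$, and $\rank D$ for the total rank of a based complex $D$.

\begin{thm}\label{thm:real}
Let $n\ge9$. Assume that $L$ is orientable, that $TL\otimes\C$ is trivial, and that $\pi_1(\partial L)\to\pi_1(L)$ is an isomorphism. Let $D$ be a finite based free complex over $\Z[\pi_1(L)]$ that is simple homotopy equivalent to $C(L)$. Then $L$ is an exact Lagrangian filling, with vanishing Maslov class, of a chord-generic Legendrian in $\R^{2n+1}$ with exactly $\rank D$ Reeb chords.
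\end{thm}

\begin{cor}\label{cor:five}
For every $n\ge9$ and every $m$ there is a Legendrian homology sphere $\Lambda\subset\R^{2n+1}$ with exactly five Reeb chords, all transverse, and a spin exact Lagrangian filling $L$ of $\Lambda$ with vanishing Maslov class, such that $\pi_1(\Lambda)\cong\pi_1(L)$ cannot be generated by $m$ elements.
\end{cor}

Thus the number of chords on a fillable Legendrian gives no upper bound at all for the Morse number of the filling, or for that of the Legendrian.

We prove Theorem \ref{thm:real} in Section \ref{sec:real} and Theorem \ref{thm:main} in Section \ref{sec:main}. Section \ref{sec:ex} contains the proof of Corollary \ref{cor:five}, and an example with $w=1$ in which the upper bound of Theorem \ref{thm:main} is attained. We do not determine $\Reeb(L)$ exactly when $\pi_1(\partial L)\to\pi_1(L)$ is not an isomorphism, and we do not treat $n\le8$.

\subsection{Previous results obtained using flexible methods}
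Eliashberg, Ganatra and Lazarev \cite{EGL} showed that manifolds with boundary and trivial complexified tangent bundle occur as exact Lagrangian fillings. Their construction does not count Reeb chords. Ekholm, Eliashberg, Murphy and Smith \cite{EEMS} produced Legendrians with very few chords, but these are loose and so have no exact filling. Lazarev \cite{Laz} proved an upper bound of a similar kind for the number of handles of a Weinstein domain. For fixed points of Hamiltonian diffeomorphisms of closed manifolds, the Morse number bound was recently disproved in \cite{OAI}.

Our proof builds the filling handle by handle. The handle attachment is the Legendrian ambient surgery of Dimitroglou Rizell \cite{DR}; see also Bourgeois, Sabloff and Traynor \cite{BST}. A subcritical handle costs one chord. This alone cannot go below the Morse number, and it does not control the chords created by critical handles. We add two ingredients.

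First, near the $3$-skeleton of the filling, the chords are the critical points of the difference between two sheets of a front. We rotate one sheet so that it passes through the vertical. This creates no chord, but it raises the indices of all the critical points by three. In the new range of indices, handle theory can carry out every algebraic simplification. Shifting indices in order to use handle theory is Damian's idea \cite{Dam}. He needs extra variables for it, while the rotation does not change the dimension. A related change of local model, at a single Hamiltonian fixed point, appears in \cite[Lemma 2.3]{JY}.

Second, we show that a critical handle costs at most nine chords. This uses the Lagrangian Whitney trick of Eliashberg and Murphy \cite{EM}, together with the device from \cite{EEMS} of inserting a loose cone.

\section{Preliminaries}

\subsection{Basics from symplectic and contact topology}
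For an $n$-manifold $V$, we give $J^1V=T^*V\times\R$ the contact form $\alpha=dz-y\,dx$. Its symplectisation is $(\R\times J^1V,d(e^t\alpha))$. We write $\Pi\colon J^1V\to T^*V$ for the projection, and identify $\R^{2n+1}=J^1\R^n$ and $T^*\R^n=\C^n$. The Reeb chords on $\Lambda$ correspond to the double points of $\Pi(\Lambda)$.

An exact symplectic immersion $\iota\colon U\to\C^n$ of an open set $U\subset T^*V$ lifts to a map $\hat\iota\colon U\times\R\to\R^{2n+1}$ that preserves $\alpha$. It therefore also lifts to the symplectisations.

A \emph{Gauss frame} on $L$ is a fibrewise linear injection $TL\to\C^{n+1}$ with Lagrangian image. Up to homotopy, this is the same as a trivialisation of $TL\otimes\C$. The tangent bundle of the symplectisation splits as
\[\langle\partial_t,\partial_z\rangle\oplus\ker\alpha\cong\C\oplus\Pi^*T(T^*V),\]
and the lift of $\iota$ acts on it by $1\oplus d\iota$. In particular, a filling in $\R\times\R^{2n+1}$ has a canonical Gauss frame.

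If $L$ is orientable and $TL\otimes\C$ is trivial, then $L$ has a Gauss frame with vanishing Maslov class. To obtain it, take any Gauss frame and multiply its first component by the inverse of its complex determinant.

\begin{defn}
Let $\tau$ be a Gauss frame on $L$. We say that $(L,\tau)$ is \emph{realised with $q$ chords} if $L$ is diffeomorphic to an exact filling of a chord-generic Legendrian in $\R^{2n+1}$ with exactly $q$ Reeb chords, in such a way that the canonical Gauss frame is homotopic to $\tau$.
\end{defn}

Let $\gamma_t$ be a family of Legendrian immersions of a closed manifold, constant for large $|t|$. Put $h=\alpha(\partial_t\gamma_t)$, and let $\phi^s$ be the Reeb flow. Then
\begin{equation}\label{eq:trace}
(p,t)\longmapsto\bigl(t,\phi^{h(p,t)}(\gamma_t(p))\bigr)
\end{equation}
pulls $e^t\alpha$ back to $d(e^th)$. If the family is traversed slowly, then after rescaling $t$ this map is $C^1$-close to the trace of the family. So a Legendrian isotopy gives an embedded exact Lagrangian cylinder. A regular homotopy with a single transverse crossing gives a cylinder with a single transverse double point.

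We shall use the following explicit fillings and cobordisms.

\begin{lem}\label{lem:front}
Let $g\colon V\times\R\to\R$ have $0$ as a regular value and satisfy $\partial_tg\ge0$. Then the formula
\[(x,t,\eta)\longmapsto\bigl(t,\;x,\;y=\eta\,d_xg,\;z=\tfrac23\eta^3+\eta\,\partial_tg\bigr)\]
defines an exact Lagrangian embedding of $\Sigma_g=\{\eta^2=g(x,t)\}$ into $\R\times J^1V$.
\end{lem}

\begin{proof}
On $\Sigma_g$ we have $2\eta\,d\eta=d_xg+\partial_tg\,dt$. Hence $e^t\alpha$ pulls back to $d(e^t\eta\,\partial_tg)$. The map is injective because $z$ has the sign of $\eta$. It is clearly an immersion where $\eta\ne0$. Where $\eta=0$, it sends $\partial_\eta$ to the vector with $(y,z)$-components $(d_xg,\partial_tg)\neq0$, so it is an immersion there too.
\end{proof}

Where $g$ does not depend on $t$, the primitive vanishes, and $\Sigma_g$ is a cylinder over the Legendrian $\Lambda_g$ with front $z=\pm\frac23g^{3/2}$. The chords on $\Lambda_g$ are the critical points of $g$ with positive value. Non-degenerate critical points give transverse chords.

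Finally we recall two $h$-principles, in the special cases that we need.

\begin{thm}[Gromov, Lees; see \cite{EMi}]\label{thm:GL}
Let $K$ be a compact $n$-manifold, possibly with boundary, and let $K_0\subset K$ be a subcomplex. Let $X\subset\C^n$ be open. Let $j\colon K\to X$ be a map that is a Lagrangian immersion near $K_0$, and let $G\colon TK\to\C^n$ be a Lagrangian monomorphism equal to $dj$ near $K_0$. If $H^2(K,K_0;\R)=0$, then $(j,G)$ is homotopic relative to $K_0$ to $(j',dj')$ for a Lagrangian immersion $j'$.

If $K_0=\emptyset$ and $X=\C^n$, no cohomological condition is needed, and $j'$ can be taken exact.
\end{thm}

For an immersion $j$ of an oriented $n$-manifold into $\C^n$, let $I(j)$ be the algebraic number of double points. It lies in $\Z$ for $n$ even and in $\Z_2$ for $n$ odd.

\begin{thm}[Eliashberg--Murphy {\cite[Theorem 2.3]{EM}}]\label{thm:EM}
Let $n\ge4$, let $X\subset\C^n$ be open and simply connected, and let $p\in X$. Let $j\colon K\to X\setminus\{p\}$ be a proper Lagrangian immersion of a simply connected manifold, with finitely many double points, all transverse. Assume that near $p$ its image is the cone over a loose Legendrian sphere. If $I(j)=0$, then $j$ is connected to an embedding by a compactly supported Lagrangian regular homotopy.
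\end{thm}

\subsection{The stable Morse number}
Following \cite{DRG}, $\sM(L)$ is the least number of critical points of a Morse function $F$ on $L\times\R^k$, for any $k\ge0$, that is almost quadratic at infinity. This means that $dF-dQ$ is bounded for a non-degenerate quadratic form $Q$ on $\R^k$, and that $F$ increases in the outward collar direction near $\partial L\times\R^k$.

\begin{lem}[Damian \cite{Dam}; see also \cite{DRG}]\label{lem:sM}
The number $\sM(L)$ is the least rank of a finite based free complex that is simple homotopy equivalent to $C(L)$.
\end{lem}

\begin{proof}
By \cite[Proposition 2.9]{DRG}, every such complex is, up to a shift, the Morse complex of some $F$ as above. Conversely, let $F$ be given, and let $Q$ have index $l$. For large discs, $L\times D^l\times D^{k-l}$ contains all the critical points of $F$. The negative gradient points outwards along $L\times\partial D^l\times D^{k-l}$ and inwards along the other faces. So the Morse complex of $F$ is a cellular complex of this pair, and it is simple homotopy equivalent to $C(L)$ shifted by $l$.
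\end{proof}

\subsection{Simple homotopy theory}
The material here is standard; compare \cite{Mil,Wall}. We include proofs because the ranges of degrees matter. All complexes are finite, free and based over $R=\Z[\pi]$. A complex is \emph{elementary} if it is a direct sum of complexes $R\xrightarrow{1}R$. An isomorphism of based modules is \emph{simple} if its class in $\operatorname{Wh}(\pi)$ vanishes.

\begin{lem}\label{lem:alg}
Let $C$ be concentrated in degrees $[a,b]$ with $a<b$, and let $D$ be simple homotopy equivalent to $C$.
\begin{itemize}
\item[(i)] $D$ is simple homotopy equivalent to a complex of the same rank that is concentrated in degrees $[a,b]$.
\item[(ii)] Suppose that $D$ is concentrated in degrees $[a,b]$. Then there are elementary complexes $E,E'$ in these degrees and a chain isomorphism $C\oplus E\to D\oplus E'$ which, in each degree, is a product of elementary matrices and diagonal matrices with entries in $\pm\pi$.
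\end{itemize}
\end{lem}

\begin{proof}
(i) Suppose that the lowest degree $i$ of $D$ is less than $a$. Then $\partial\colon D_{i+1}\to D_i$ has a section $\sigma$. Add to $D$ the elementary complex $D_i\to D_i$ in degrees $i+2$ and $i+1$. Then divide by the subcomplex formed by $D_i$ in degree $i$ and by $\{(\sigma x,-x)\}$ in degree $i+1$. Both steps are simple equivalences, and together they move the generators of $D_i$ to degree $i+2\le b$. The dual procedure moves generators of top degree $i>b$ to degree $i-2\ge a$. Repeat these steps.

(ii) Let $f\colon C\to D$ be a simple equivalence that is an isomorphism in degrees below $i$, where $a\le i<b$. Then $f(C_i)+\partial D_{i+1}=D_i$.

Add to $C$ the elementary complex on $D_{i+1}$ in degrees $i+1$ and $i$, and map it to $D$ by $(\mathrm{id},\partial)$. Now $f_i$ is onto. Its kernel $P$ is stably free, and we make it free by adding elementary complexes that map to zero. Choose a retraction $\rho\colon C_i\to P$. Add to $D$ the elementary complex on $P$ in degrees $i+1$ and $i$, and map $C$ to it by $(\rho\partial,\rho)$. The new map $f$ is still a simple equivalence, and $f_i$ is an isomorphism.

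By induction, $f_i$ is an isomorphism for all $i<b$, and then so is $f_b$. For $i=a,\dots,b-1$ in turn, add to both sides an elementary complex in degrees $i+1$ and $i$. Map it to itself by a matrix whose Whitehead class cancels that of $f_i$. Then every $f_i$ with $i<b$ is simple. So is $f_b$, since $f$ has zero torsion. One more stabilisation gives matrices of the required form.
\end{proof}

\begin{lem}\label{lem:handles}
Let $W$ be a connected compact cobordism of dimension $d\ge6$, possibly with vertical boundary, such that $\partial_+W$ is connected and $\pi_1(\partial_+W)\to\pi_1(W)$ is an isomorphism. Suppose that $W$ has a handle decomposition on $\partial_-W$ with indices in $[a,b]$, where $a<b\le d-2$. Let $D$ be concentrated in degrees $[a,b]$ and simple homotopy equivalent to the handle complex.

Then $W$ has a handle decomposition whose complex is isomorphic to $D\oplus E''$, by an isomorphism that is simple in each degree. Here $E''$ is elementary and concentrated in degrees $[a,3]$. In particular, $E''=0$ if $a=3$.
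\end{lem}

\begin{proof}
Apply Lemma \ref{lem:alg}(ii), and realise $E$ by creating cancelling pairs of handles. (A pair of indices $0$ and $1$ also makes an elementary change of basis in degree $0$, which is harmless.)

For $2\le i\le d-2$, the level between the handles of index at most $i$ and the remaining handles has the same fundamental group as $W$. We can therefore realise the matrices of Lemma \ref{lem:alg}(ii) in all degrees $i\ge3$, by handle slides and by changes of lifts and orientations.

Each summand of $E'$ in degrees $i+1$ and $i$, with $3\le i\le d-3$, now corresponds to a pair of handles that cancel algebraically. The Whitney trick cancels them geometrically. For $i=d-3$ the attaching spheres have codimension two. Their complement is also the complement of a collection of circles in $\partial_+W$, so it has the right fundamental group. The summands of $E'$ that remain form $E''$.
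\end{proof}

\section{The proof of Theorem \ref{thm:real}}\label{sec:real}

\subsection{The main geometric construction}
Let $N$ be a compact connected $(n-3)$-manifold with non-empty boundary, and let $\widehat N$ be $N$ with an infinite collar attached. Let $f\colon\widehat N\to\R$ be a proper Morse function that increases to $+\infty$ along the collar and has no critical point there. Put
\[V=\widehat N\times\R^3,\qquad F_0(x,u)=f(x)-\tfrac12|u|^2.\]
The obvious Legendrian with filling $N\times D^4$ has chords at the critical points of $f+\frac12|u|^2$. The next proposition shows that we may reverse the sign of the quadratic term, and then alter the function freely on a compact set.

\begin{prop}\label{prop:rotate}
Let $F\colon V\to\R$ be a Morse function equal to $F_0$ outside a compact set. Then there is a closed chord-generic Legendrian in $J^1V$ whose chords correspond to the critical points of $F$. It has an exact filling diffeomorphic to $N\times D^4$, whose projection to $V$ is a homotopy equivalence.
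\end{prop}

\begin{proof}
Write points of $T^*V=T^*\widehat N\times\C^3$ as $(x,y,\zeta)$, with $\zeta=u+iv$. Put $H=c-f-\frac12|u|^2$, where the constant $c$ will be chosen last. The graph of $dH$ does not depend on $c$. It is
\[\Gamma_0=\{y=-df,\ \zeta\in e^{-i\pi/4}\R^3\}.\]

Let $F_s=(1-s)F_0+sF$ for $s\in[0,1]$. Choose $c_0$ and $\varrho$ so that the interior of
\[B=\{f\le c_0,\ |\zeta|\le\varrho\}\subset T^*V\]
contains $\operatorname{Crit}(f)\times\{0\}$, as well as the graphs of all the $-dF_s$ over the support of $F-F_0$.

\emph{Step 1: rotating.}
Choose $\vartheta\colon[0,\infty)\to[0,\pi/2]$ equal to $\pi/2$ on $[0,\varrho]$ and to $0$ on $[2\varrho,\infty)$. Let $\kappa$ be the compactly supported radial Hamiltonian on $\C^3$ with flow $\zeta\mapsto e^{-is\vartheta(|\zeta|)}\zeta$. Choose $\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,c_0]$ and to $0$ near $+\infty$, with $|\chi'|\max|\kappa|<1$.

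The time-$s$ flow of the Hamiltonian $\chi(f(x))\kappa(\zeta)$ fixes $x$ and $|\zeta|$. It multiplies $\zeta$ by $e^{-is\chi(f)\vartheta(|\zeta|)}$, and it changes $y$ by $\pm s\kappa\chi'(f)\,df$. Let $\Gamma_s$ be the image of $\Gamma_0$. This is a compactly supported isotopy of embedded Lagrangians.

At each point of $\Gamma_1$, the covector $y$ is a non-zero multiple of $df$, and $\zeta\in e^{-i\beta}\R^3$ for some $\beta\in[\pi/4,3\pi/4]$. Such a $\zeta$ is real only if it vanishes. Hence $\Gamma_1$ meets the zero section only in $\operatorname{Crit}(f)\times\{0\}$. Moreover, $B$ is invariant under the flow, so
\[\Gamma_1\cap B=\{y=-df,\ v=u\}\cap B=\operatorname{graph}(-dF_0)\cap B.\]

\emph{Step 2: changing the function.}
Inside $B$, replace the graph of $-dF_0$ by that of $-dF_s$. This continues the isotopy through embedded Lagrangians $\Gamma_{1+s}$. The final Lagrangian $\Gamma_2$ meets the zero section transversely, exactly at the critical points of $F$.

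The whole isotopy lifts to a compactly supported Legendrian isotopy of $j^1H$. For $c$ large, the part that moves lies over $\{H>1\}$ and in $\{z>0\}$.

\emph{Step 3: closing up.}
Choose a diffeomorphism $\psi$ of $\R$ with $\psi(0)=0$ and $\frac43\psi(s)^{3/2}=s$ for $s\ge1$. Put $g=\psi\circ H$.

Let $\rho(t)$ vanish for $t\ge0$, have negative derivative for $t<0$, and tend to $+\infty$ as $t\to-\infty$. Lemma \ref{lem:front}, applied to $g(x,u)-\rho(t)$, gives an exact filling of $\Lambda_g$. Its compact part is diffeomorphic to $\{\eta^2\le g\}\cong N\times D^4$.

Over $\{H>1\}$, the Legendrian $\Lambda_g$ consists of the two sheets $j^1(\pm H/2)$. Adding $j^1(H/2)$ is a strict contactomorphism, which takes these sheets to the zero section and to $j^1H$. Move the upper sheet by the isotopy above. It stays disjoint from the lower sheet, so we obtain a Legendrian isotopy of $\Lambda_g$.

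The chords of the resulting Legendrian are the points of $\Gamma_2$ on the zero section. Its filling is obtained by attaching the cylinder \eqref{eq:trace}.
\end{proof}

\begin{prop}\label{prop:base}
Let $n\ge9$, and let $L$ have a handle decomposition with indices at most $3$. Let $D$ be concentrated in degrees $[0,3]$ and simple homotopy equivalent to $C(L)$. Then, for every Gauss frame $\tau$, the pair $(L,\tau)$ is realised with $\rank D$ chords.
\end{prop}

\begin{proof}
\emph{Step 1: splitting off a disc.}
We claim that $L\cong N\times D^4$, where $N$ has dimension $d=n-3\ge6$ and has handles of index at most $3$.

Suppose that the handles of index less than $i$ form $N'\times D^4$, where $1\le i\le3$. The maps from $\partial N'$ and from $\partial(N'\times D^4)$ to $N'$ are $3$-connected. So the attaching spheres of the $i$-handles are homotopic into $\partial N'\times\{0\}$. By general position, they are isotopic to disjoint embedded spheres there. Their normal bundles in $\partial N'$ have rank $d-i\ge3$, and $O(d-i+4)/O(d-i)$ is $2$-connected. Hence the framings come from framings in $\partial N'$. The claim follows by induction on $i$.

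\emph{Step 2: choosing the function.}
Take $f$ on $\widehat N$ with indices at most $3$, and use a product metric on $V$. Choose $c$ larger than the absolute values of all critical values of $f$. Let
\[A=\{F_0=-c,\ f\le c\}\cong N\times S^2.\]
Let $W$ be the closure of the union of the gradient lines in $\{|F_0|\le c\}$ that start on $A$.

Then $W$ is a compact $n$-dimensional cobordism with vertical boundary, and it contains all the critical points of $F_0$. Their indices lie in $[3,6]$. We have $\pi_1(W)=\pi_1(N)$, and the Morse complex is that of $f$ shifted by $3$. Since $n-6\ge3$, the hypotheses of Lemma \ref{lem:handles} hold with $a=3$.

That lemma gives a Morse function $F$ with $\rank D$ critical points, equal to $F_0$ outside the interior of $W$. Proposition \ref{prop:rotate} now gives a Legendrian in $J^1V$ with $\rank D$ chords and with filling $L$.

\emph{Step 3: embedding in $\R^{2n+1}$.}
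The filling identifies $TL\otimes\C$ with the pull-back of $\C\oplus(TV\otimes\C)$. Since $L\to V$ is a homotopy equivalence, $\tau$ trivialises the latter bundle. As $V$ has a $3$-dimensional spine, this trivialisation is homotopic to the stabilisation of a trivialisation of $TV\otimes\C$.

Let $V_0\subset V$ be a large compact domain, whose interior contains the projection of the filling and which retracts to the spine. Theorem \ref{thm:GL} gives an exact Lagrangian immersion $V_0\to\C^n$ in the homotopy class just found. Generically it is injective near the spine. Shrinking $V_0$ towards the spine by an isotopy, we obtain an embedding.

Extend it to an exact symplectic embedding $\iota$ of a neighbourhood $U$ of the zero section. The contactomorphism $(y,z)\mapsto(\epsilon y,\epsilon z)$ preserves the set of chords. For small $\epsilon$, its lift takes the filling into $\R\times U\times\R$. Now apply $\hat\iota$.
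\end{proof}

\subsection{Attaching a handle}\label{sec:model}
In this subsection we assume that
\[L=L'\cup(\text{a handle of index }k),\qquad4\le k\le n,\]
that $L$ is orientable, and that $\partial L'$ and $\partial L$ are connected. We also assume that $(L',\tau|_{L'})$ is realised with $q\ge1$ chords by a filling of $\Lambda'$.

We first describe the local model. Write $x=(a,b)\in\R^k\times\R^{n-k}$. For small $\delta>0$, choose $\varphi\colon[0,\infty)\to\R$ with $0<\varphi'\le1$, such that
\[\varphi(s)=\tfrac\delta4(1+s)\ \text{ for }s\le1,\qquad\varphi(s)=s-1\ \text{ for }s\ge1+\delta.\]
Put
\[g_-=|a|^2-1-|b|^2,\qquad g_+=\varphi(|a|^2)-|b|^2,\qquad g=g_-+\rho(t)(g_+-g_-).\]
Here $\rho$ is a fixed function that equals $0$ for $t\le0$, equals $1$ for $t\ge1$, and has positive derivative in between. Let
\[\mathbb D=\{|a|\le1,\ b=0,\ y=0,\ z=0\},\qquad S=\partial\mathbb D,\]
and identify $\mathbb D$ with its image under $\Pi$.

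Since $g_+\ge g_-$, Lemma \ref{lem:front} gives an exact cobordism $\Sigma_g$ from $\Lambda_-=\Lambda_{g_-}$ to $\Lambda_+=\Lambda_{g_+}$. It has the following properties.
\begin{itemize}
\item $\Lambda_-$ has no chords, and $\Pi(\Lambda_-)\cap\mathbb D=S$. The Legendrian $\Lambda_+$ has one chord, which is transverse and lies over the origin.
\item The function $t$ has one critical point on $\Sigma_g$, of index $k$. So $\Sigma_g$ is the trace of a surgery on $S\subset\Lambda_-$. The core $\{b=0,\ \eta=0\}$ of the handle projects homeomorphically onto $\mathbb D$.
\item $\Sigma_g$ differs from $\R\times\Lambda_-$ only where $|a|^2\le1+\delta$ and $\eta^2+|b|^2\le\delta$. For $\delta$ small, this part lies over any given neighbourhood of $\mathbb D$ in $J^1\R^n$.
\item As $\delta\to0$, the two sheets of $\Pi(\Lambda_+)$ over the interior of $\mathbb D$ converge to the zero section, in $C^1$ on compact sets.
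\end{itemize}

Represent the attaching map of the handle by an embedding into $\Lambda'$ of a neighbourhood of $S$ in $\Lambda_-$. We may assume that it misses the endpoints of the chords. By Weinstein's neighbourhood theorem, it is induced by a symplectic embedding $\iota_0$ of a neighbourhood of $S$ in $\C^n$, such that $\iota_0^{-1}(\Pi(\Lambda'))$ agrees with $\Pi(\Lambda_-)$ near $S$.

Gluing the model handle to $L'$ along this map gives a copy of $L$. Over the core, compare $\tau$ with the canonical frame of the model. This gives a map $\mathbb D\to Sp(2n+2,\R)$, which we may take to equal $1\oplus d\iota_0$ on $S$. The pair $(U(n+1),U(n))$ is $2n$-connected. So this map is homotopic relative to $S$ to $1\oplus G$, for some $G\colon\mathbb D\to Sp(2n,\R)$.

\begin{lem}\label{lem:glue}
Let $j$ be a Lagrangian immersion into $\C^n$ of a neighbourhood of $\mathbb D$ in $\R^n$. Assume that:
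\begin{itemize}
\item[(a)] $j=\iota_0$ near $S$, and $dj|_{\mathbb D}$ is homotopic to $G|_{\R^n}$ relative to $S$;
\item[(b)] $j(\operatorname{int}\mathbb D)$ is disjoint from $\Pi(\Lambda')$;
\item[(c)] $j|_{\mathbb D}$ is injective except for $e$ transverse double points in the interior, where $e=0$ if $k<n$.
\end{itemize}
Then $(L,\tau)$ is realised with $q+1+4e$ chords.
\end{lem}

\begin{proof}
After a small perturbation, the origin is not a preimage of a double point, and the Legendrian lift of $j|_{\mathbb D}$ is embedded. Extend $j$ to a symplectic immersion $\iota$ of a small contractible neighbourhood $U$ of $\mathbb D$ in $\C^n$, equal to $\iota_0$ near $S$. By (b), we can arrange that
\[\iota^{-1}(\Pi(\Lambda'))=\Pi(\Lambda_-)\cap U.\]
Since $S$ is connected, we can normalise the lift $\hat\iota$ so that it maps $\Lambda_-$ into $\Lambda'$ near $S$. This lift is injective near $\mathbb D$.

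Translate the filling of $\Lambda'$ so that it is cylindrical for $t\ge-1$. For $\delta$ small, use $\hat\iota$ to replace the image of $\R\times\Lambda_-$ in this cylindrical part by the image of $\Sigma_g$. The result is an embedded filling diffeomorphic to $L$. It is exact because the primitive on $\Sigma_g$ vanishes outside the region that was changed. By (a), its Gauss frame is homotopic to $\tau$ on the union of $L'$ and the core, and hence on $L$.

The new Legendrian has the $q$ old chords and the chord of $\Lambda_+$. Any other chord lies near a double point of $j|_{\mathbb D}$. There two pairs of nearly parallel sheets cross transversely, which gives four transverse chords.
\end{proof}

Put $X=\C^n\setminus\Pi(\Lambda')$. By general position, $X$ is $(n-2)$-connected. Let $\mathbb D'\subset\mathbb D$ be a slightly smaller concentric disc, and let $S'=\iota_0(\partial\mathbb D')\subset X$.

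\begin{prop}\label{prop:sub}
If $k<n$, then $(L,\tau)$ is realised with $q+1$ chords.
\end{prop}

\begin{proof}
The sphere $S'$ has dimension $k-1\le n-2$, so it is null-homotopic in $X$. Also $H^2(\mathbb D',\partial\mathbb D';\R)=0$. Theorem \ref{thm:GL}, applied to a thickening of $\mathbb D'$ in $\R^n$, gives an immersion $j$ satisfying (a) and (b). Generically its double points are isolated, and since $k<n$ it is injective on $\mathbb D$. Now apply Lemma \ref{lem:glue} with $e=0$.
\end{proof}

\subsection{Assembling the filling (the proof of Theorem \ref{thm:real})}\label{sec:assemble}
We prove the slightly stronger statement that $(L,\tau)$ is realised with $\rank D$ chords for \emph{every} Gauss frame $\tau$. The theorem follows by choosing $\tau$ with vanishing Maslov class.

The pair $(L,\partial L)$ is $1$-connected. So $L$ has a handle decomposition with indices at most $n-1$; see \cite{Wall2}. By Lemma \ref{lem:alg}(i), we may assume that $D$ is concentrated in degrees $[0,n-1]$. Apply Lemma \ref{lem:handles} with $W=L$ and $\partial_-W=\emptyset$.

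In the resulting decomposition there are exactly $\rank D_k$ handles of index $k$, for each $k\ge4$. Let $L_3$ be the union of the handles of index at most $3$. Then $\pi_1(L_3)=\pi_1(L)$, and the complex of $L_3$ is simply isomorphic to $D_{\le3}\oplus E''$. So $C(L_3)$ is simple homotopy equivalent to $D_{\le3}$.

By Proposition \ref{prop:base}, $(L_3,\tau|_{L_3})$ is realised with $\rank D_{\le3}$ chords. By Proposition \ref{prop:sub}, each remaining handle adds one chord. \qed

\section{The proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Critical handles}
We return to the setting of Section \ref{sec:model}, now with $k=n$. The disc $\mathbb D$ is Lagrangian, so general position removes neither its double points nor its intersections with $\Pi(\Lambda')$.

\begin{prop}\label{prop:crit}
If $k=n$, then $(L,\tau)$ is realised with at most $q+9$ chords.
\end{prop}

\begin{proof}
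We construct an immersion $j$ as in Lemma \ref{lem:glue} with $e\le2$. Note that $\Lambda'\setminus S$ is connected, because $\partial L$ is connected.

\emph{Step 1: making $S'$ null-homotopic in $X$.}
By the Hurewicz theorem and Alexander duality,
\[\pi_{n-1}(X)\cong H_{n-1}(X)\cong H^n(\Pi(\Lambda'))\cong\Z.\]
The isomorphism is the linking number with $\Pi(\Lambda')$.

Isotope the attaching sphere in $\Lambda'$ so that it crosses an endpoint of a chord once, transversely. Then $S'$ crosses the other sheet through that double point once, and the linking number changes by $\pm1$. The sign depends on the side of $S$ from which we push. Since $\Lambda'\setminus S$ is connected, both signs are available, and they remain available after the move. We may therefore choose the attaching map so that the linking number is zero. From now on $\iota_0$ and $G$ refer to this choice.

\emph{Step 2: inserting a loose cone.}
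Start with the standard Legendrian unknot in $S^{2n-1}$. Near a cusp of its front, push one sheet through the other, using a bump function with a single non-degenerate maximum. This regular homotopy has one transverse crossing, and it ends at a loose sphere \cite{Mur}. Attach the cylinder \eqref{eq:trace} to the flat Lagrangian disc. We obtain a Lagrangian disc $\Delta$ with one transverse double point, which is conical over a loose sphere near its boundary; compare \cite{EEMS}.

Place a small copy of $\Delta$ in a ball in $X$ with centre $p$. By Step 1 and Theorem \ref{thm:GL}, there is an immersion $j$ satisfying (a) and (b) that parametrises $\Delta$ on a small disc around the origin of $\mathbb D$. We are free to change its homotopy class by any $\sigma\in\pi_n(X)$. Indeed, $TX$ is trivial, so the bundle data do not constrain this class.

Replace $\Delta$ by the cone with vertex $p$. For generic $j$, this gives a proper Lagrangian immersion
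\[j^\circ\colon\operatorname{int}\mathbb D\setminus\{0\}\longrightarrow X\setminus\{p\}\]
with finitely many double points, all transverse. Near $p$, its image is the loose cone.

\emph{Step 3: arranging that $I=0$.}
Suppose first that $n$ is even. Push $j^\circ$ off itself along $i\,dj^\circ(\xi)$, where $\xi$ is the radial vector field. The intersection number of $j^\circ$ with this push-off is $2I(j^\circ)$. Changing the homotopy class by $\sigma$ changes this intersection number by
\[2\,j^\circ\cdot\sigma+\sigma\cdot\sigma=2\,j^\circ\cdot\sigma,\]
since $\sigma\cdot\sigma=0$ in $\C^n$. Thus $I(j^\circ)$ changes by $j^\circ\cdot\sigma$.

Under Alexander duality $H_n(X)\cong H^{n-1}(\Lambda')$, the number $j^\circ\cdot\sigma$ is the value of $\sigma$ on $[S]$, up to sign. Since $S$ does not separate $\Lambda'$, every integer occurs as such a value. The map $\pi_n(X)\to H_n(X)$ is onto because $X$ is $(n-2)$-connected. So we can arrange that $I(j^\circ)=0$.

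Suppose now that $n$ is odd and $I(j^\circ)\ne0$ in $\Z_2$. Delete one double point from $X$, and its two preimages from the domain. Both spaces remain simply connected, the immersion remains proper, and now $I=0$.

\emph{Step 4: removing the double points.}
By Theorem \ref{thm:EM}, a compactly supported Lagrangian regular homotopy removes all the double points of $j^\circ$, except possibly the deleted one. This homotopy avoids a small ball around $p$. In that ball, replace the cone by a rescaled copy of $\Delta$.

The resulting immersion of $\mathbb D$ has at most two double points, and it satisfies (b). It is Lagrangian regularly homotopic to $j$ relative to a neighbourhood of $S$: first rescale $\Delta$, and then perform the homotopy above. So it also satisfies (a). Lemma \ref{lem:glue} now gives at most $q+1+8$ chords.
\end{proof}

\subsection{Reduction to Theorem \ref{thm:real}}
The lower bound in Theorem \ref{thm:main} is \cite[Corollary 1.2]{DRG}. For the upper bound, fix a Gauss frame $\tau$ on $L$ with vanishing Maslov class.

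Start with a collar of $\partial L$. Inside $L$, attach to it $r$ handles of index $1$ and $w$ handles of index $2$, following the relative presentation. This is possible by general position. The union $Z$ satisfies $\pi_1(Z)\cong\pi_1(L)$.

Let $L'$ be the closure of $L\setminus Z$. Read in the other direction, $L$ is obtained from $L'$ by attaching $w$ handles of index $n-1$ and then $r$ handles of index $n$. All the intermediate boundaries are connected. Since these indices are at least $3$, we have
\[\pi_1(\partial L')\cong\pi_1(Z)\cong\pi_1(L)\cong\pi_1(L'),\]
with all the isomorphisms induced by inclusions.

By Lemma \ref{lem:sM}, there is a complex $D$ of rank $\sM(L)$ that is simple homotopy equivalent to $C(L)$. The relative handle complex $C(L,L')$ has rank $r+w$. Up to a shift, $C(L')$ is simple homotopy equivalent to the mapping cone of $C(L)\to C(L,L')$. Replacing $C(L)$ by $D$ in this cone, we find that $C(L')$ is simple homotopy equivalent to a complex of rank $\sM(L)+r+w$.

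By Section \ref{sec:assemble}, $(L',\tau|_{L'})$ is realised with that many chords. Each handle of index $n-1$ adds one chord, by Proposition \ref{prop:sub}. Each handle of index $n$ adds at most nine, by Proposition \ref{prop:crit}. The total is at most
\[\sM(L)+(r+w)+w+9r=\sM(L)+10r+2w.\]
This proves Theorem \ref{thm:main}. \qed

\section{Examples of exact Lagrangian fillings}\label{sec:ex}

Let $\mathsf I=SL_2(\F_5)$ be the binary icosahedral group. It has order $120$, it has a presentation with two generators and two relations, and $H_1(\mathsf I)=H_2(\mathsf I)=0$.

\subsection{Five Reeb chords (the proof of Corollary \ref{cor:five})}
Direct powers of perfect groups are the classical source of the gap between a group and its augmentation ideal \cite{CGK}, and Damian uses them in \cite{Dam}. We take $\pi=\mathsf I^{\,l}$ with $l>120^m$ and $l\ge2$. There are at least $l$ homomorphisms $\pi\to\mathsf I$, so $\pi$ cannot be generated by $m$ elements.

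Let $M$ be a simple $\overline{\F}_p[\pi]$-module, and put $h^i=\dim H^i(\pi;M)$. We claim that
\begin{equation}\label{eq:swan}
h^0\le\dim M,\qquad h^1-h^0\le\dim M,\qquad h^2-h^1+h^0\le\dim M.
\end{equation}
For the group $\mathsf I$ itself, these inequalities follow from its presentation. In general, $M$ is a tensor product of simple modules for the factors, and we use the K\"unneth formula. A trivial factor has $H^1=H^2=0$, so it can be ignored in degrees at most $2$. A non-trivial factor has $H^0=0$, and its $H^1$ has dimension at most that of the factor. If at most one factor is non-trivial, \eqref{eq:swan} reduces to the case of $\mathsf I$. Otherwise $h^0=h^1=0$ and $h^2\le\dim M$. This proves the claim.

Swan \cite[Theorem 5.1]{Swan} proved the following for a finite group $\pi$ that does not have periodic cohomology. There is a free resolution of $\Z$ with ranks $f_0,f_1,\dots$ if and only if
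\[h^i-h^{i-1}+\dots\pm h^0\le(f_i-f_{i-1}+\dots\pm f_0)\dim M\]
for all $i$ and all simple modules $M$ in characteristic dividing $|\pi|$.

Our group contains $\Z_2\times\Z_2$, so its cohomology is not periodic. By \eqref{eq:swan}, there is a resolution that begins with ranks $1,2,2$. Let
\[D=(R^2\to R^2\to R),\qquad R=\Z[\pi],\]
be this initial segment.

We realise $D$ by a finite $3$-complex, following Wall \cite{Wall}. Let $K$ be a finite presentation complex of $\pi$. There is a chain map $C(K)\to D$ that induces the identity on $H_0=\Z$. Wedge $2$-spheres to $K$ so that the map becomes onto on $H_2$. Its mapping cone then has homology only in the top degree, so the kernel $P$ on $H_2$ is stably free. Wedge on more $2$-spheres, mapped to zero, to make $P$ free.

Attach $3$-cells along a basis of $P\subset\pi_2(K)$. This gives a finite $3$-complex $Y$ and a homotopy equivalence $C(Y)\to D$. After a further stabilisation, the basis can be chosen so that this equivalence is simple.

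Replace $Y$ by a simple homotopy equivalent simplicial $3$-complex, and let $L$ be a smooth regular neighbourhood of it in $\R^{n+1}$. Then $L$ is parallelisable and $\pi_1(\partial L)\cong\pi_1(L)=\pi$. Since $\pi$ is perfect and $D$ has Euler characteristic $1$, the manifold $L$ is acyclic. So $\partial L$ is a homology sphere. Theorem \ref{thm:real} gives a Legendrian embedding of $\partial L$ with filling $L$ and with $\rank D=5$ chords. \qed

\subsection{A contractible filling that needs three Reeb chords}
Let $n\ge10$ be even. By Kervaire \cite{Ker}, there is a compact contractible $(n+1)$-manifold $L$ with $\pi_1(\partial L)\cong\mathsf I$. Lemma \ref{lem:sM} gives $\sM(L)=1$. Any non-central element normally generates $\mathsf I$, so we may take $r=0$ and $w=1$. Theorem \ref{thm:main} gives $\Reeb(L)\le3$.

Conversely, let $\Lambda$ be a chord-generic Legendrian with filling $L$. By \cite[Theorem 1.1]{DRG}, its number of chords has the parity of $\chi(L)=1$. Ekholm and Smith \cite{ES} proved that a closed oriented Legendrian of even dimension $n>4$ with $\chi\ne-2$ and a single transverse chord is diffeomorphic to the sphere. Here $\chi(\Lambda)=2$ and $\Lambda$ is not simply connected, so one chord is impossible. Therefore
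\[\Reeb(L)=3=\sM(L)+2w.\]
So the upper bound in Theorem \ref{thm:main} is attained here, and the hypothesis on fundamental groups in Theorem \ref{thm:real} cannot be omitted.

\end{document}
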